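# Morphisms determined by objects: The case of arbitrary modules over arbitrary rings

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Over an artin algebra, every morphism between finitely generated modules is right determined by a module, and Ringel, correcting Auslander, gave a formula for one. We decide when the assumptions on the ring and on the modules can be dropped. Let $\Lambda$ be any ring which is not left pure semisimple, let $\delta\ge|\Lambda|$ be infinite and let $\kappa$ be regular. The modules with fewer than $\kappa$ generators and relations right determine all morphisms between modules of cardinality at most $\delta$ if and only if $\kappa$ is $\delta^+$-strongly compact. For countable rings and kernels, we find the exact bound for each single morphism. If $0^\sharp$ does not exist, we describe all morphisms which have a right determiner, over every ring.

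Let $\Lambda$ be a ring. Modules are left $\Lambda$-modules and need not be finitely generated. Following Auslander [A1], a module $C$ *right determines* $\alpha\colon X\to Y$ if a morphism $\alpha'\colon X'\to Y$ factors through $\alpha$ as soon as all the compositions $\alpha'\phi$ with $\phi\colon C\to X'$ do.

For finitely generated modules over an artin algebra such a module always exists. By Theorem 1 of Ringel [R], one can take
$$\operatorname{Tr}D(K)\oplus P(\operatorname{soc}Q),$$
where $K$ is the kernel and $Q$ the cokernel of $\alpha$. For arbitrary rings, Krause [K] has shown that $\alpha$ is right determined by a direct sum of finitely presented modules if and only if $X=X_1\oplus X_0$, where $\alpha$ vanishes on $X_0$ and $\alpha|X_1$ has pure-injective kernel. Šaroch [S2] has shown that the codomain of a right almost split map is finitely presented. These results leave open whether the remaining morphisms are determined by larger modules, and how large these must be. We answer this question here.

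Throughout, $\kappa$ is an infinite regular cardinal. A module is *$\kappa$-small* if it has a presentation with fewer than $\kappa$ generators and relations. Let $C_\kappa$ be the direct sum of the $\kappa$-small modules, one of each isomorphism type. We call $\alpha$ *right $\kappa$-determined* if $C_\kappa$ right determines it. Thus $\alpha$ has a right determiner if and only if it is right $\kappa$-determined for some $\kappa$.

A cardinal is *$\gamma$-strongly compact* if every filter which is complete for that cardinal extends to a $\gamma$-complete ultrafilter [BM]. The ring $\Lambda$ is *left pure semisimple* if every module is a direct sum of finitely presented modules. In that case all morphisms are right $\aleph_0$-determined. For artin algebras, this means finite representation type [A2]. All other rings behave alike:

**Theorem 1.** *Assume that $\Lambda$ is not left pure semisimple, and let $\delta\ge|\Lambda|$ be an infinite cardinal. The following conditions are equivalent:*

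(i) *Every morphism whose kernel has cardinality at most $\delta$ is right $\kappa$-determined.*

(ii) *Every morphism between modules of cardinality at most $\delta$ is right $\kappa$-determined.*

(iii) *$\kappa$ is $\delta^+$-strongly compact.*

**Corollary.** *Every morphism of $\Lambda$-modules is right determined by a module if and only if $\Lambda$ is left pure semisimple or, for every $\gamma$, there is a $\gamma$-strongly compact cardinal.*

The last condition is equivalent to the existence of a proper class of almost strongly compact cardinals, see [BU]. Theorem 1 and the corollary are theorems of ZFC. Over an artin algebra, the determiner in (i) can be taken to be
$$C'_\kappa\oplus P(\operatorname{soc}Q),$$
where $C'_\kappa$ is the sum of the $\kappa$-small modules without non-zero projective direct summands. So $C'_\kappa$ replaces $\operatorname{Tr}D(K)$, and the bound $\kappa$ is optimal.

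That strong compactness suffices is an ultrafilter argument of a known kind, compare [ST] and [CS]. The main work is the converse. Its closest predecessors known to us concern $\omega_1$-strong compactness: the results on radicals of abelian groups in [EA] and [BM], and Šaroch's papers [S1] and [S3].

Section 1 gives two examples. Section 2 contains the construction of determiners. Sections 3 and 4 prove the converse. In section 5 we treat a single morphism with countable kernel (Theorem 2). In section 6 we show that, if $0^\sharp$ does not exist, Krause's condition describes all morphisms which have any right determiner (Theorem 3).

## 1. Two examples.

**Example 1.** Let $\alpha\colon\mathbb Z\to\mathbb Z/2$ be the projection. The reduction map $\alpha'\colon\mathbb Z[1/3]\to\mathbb Z/2$ does not factor through $\alpha$. Its restrictions to finitely generated subgroups do, since these are free. Thus $\alpha$ is not right $\aleph_0$-determined. By Theorem 2 below, *some abelian group right determines $\mathbb Z\to\mathbb Z/2$ if and only if there is an $\omega_1$-strongly compact cardinal.* So the large cardinals appear already for finitely generated modules over a noetherian ring.

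**Example 2.** Let $\Lambda$ be the Kronecker algebra over a countable field $k$. Let $R_n$ be the representation given by $k[t]/(t^n)$ and the maps $1,t$, and let $M$ be the union of the chain $R_1\subset R_2\subset\cdots$. There is an exact sequence
$$0\to\bigoplus R_n\to\bigoplus R_n\xrightarrow{\ \alpha\ }M\to0 .$$
Every map from a finite length module to $M$ factors through $\alpha$. The identity of $M$ does not, since $M$ is $t$-divisible and therefore $\operatorname{Hom}(M,\bigoplus R_n)=0$. Hence Ringel's formula, applied to the summands of the kernel, does not give a determiner. Again by Theorem 2, $\alpha$ has a right determiner if and only if there is an $\omega_1$-strongly compact cardinal.

## 2. Test modules.

We call $C$ a *test module* for $K$ if every exact sequence $0\to K\to W\to Z\to0$ which stays exact under $\operatorname{Hom}(C,-)$ splits. The first lemma is the formal part of the argument in [R].

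**Lemma 1.** *Let $\alpha\colon X\to Y$ have kernel $K$ and cokernel $Q$. Let $C$ be a test module for $K$. Let $P$ be projective with $\operatorname{Hom}(P,U)\ne0$ for all non-zero submodules $U\subseteq Q$. Then $C\oplus P$ right determines $\alpha$.*

Proof. Let $\alpha'\colon X'\to Y$ be such that $\alpha'\phi$ factors through $\alpha$ for all $\phi\colon C\oplus P\to X'$. Let $U$ be the image of $X'$ in $Q$. Any map $P\to U$ lifts to $X'$, and is therefore zero. Thus $U=0$, and the pullback of $\alpha$ and $\alpha'$ gives an exact sequence $0\to K\to W\to X'\to0$. It stays exact under $\operatorname{Hom}(C,-)$, so it splits, and $\alpha'$ factors through $\alpha$. $\square$

One can always take $P=\Lambda$. Over an artin algebra one can take $P=P(\operatorname{soc}Q)$, and for $K$ of finite length the almost split sequences show that $\operatorname{Tr}D(K)$ is a test module. This is Ringel's theorem.

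**Lemma 2.** *If $\kappa$ is $\delta^+$-strongly compact and $|K|\le\delta$, then $C_\kappa$ is a test module for $K$.*

Proof. Let $0\to K\to W\to Z\to0$ stay exact under $\operatorname{Hom}(C_\kappa,-)$. Write $Z=G/\langle R\rangle$ with $G$ free. If $s\subseteq R$ and $|s|<\kappa$, then $G/\langle s\rangle$ is the direct sum of a $\kappa$-small module and a free module. Hence $G\to Z$ has a lifting $l_s\colon G\to W$ which vanishes on $s$.

The sets $\{s\mid s\supseteq s_0\}$ generate a $\kappa$-complete filter. Extend it to a $\delta^+$-complete ultrafilter $\mathcal U$. For $g\in G$, all the elements $l_s(g)$ lie in one coset of $K$, so $l_s(g)$ takes a single value $l(g)$ for $\mathcal U$-almost all $s$. Then $l$ is a homomorphism which lifts $G\to Z$ and vanishes on $R$. $\square$

Lemmas 1 and 2 prove the implication (iii) $\Rightarrow$ (i).

**Remark.** Over an artin algebra, flat modules are projective and projective modules are pure-injective. By Zorn's lemma, every module therefore splits off a projective module whose complement has no non-zero projective summand. Projective summands of a test module can be omitted. This gives the determiner $C'_\kappa\oplus P(\operatorname{soc}Q)$ mentioned in the introduction.

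The next lemma is the only way in which we use a determiner in sections 4 and 5. For $D\subseteq I$ we regard $K^D$ as a submodule of $K^I$. Diagonal maps are denoted by $d$.

**Lemma 3.** *Let $\alpha\colon X\to Y$ be right $\kappa$-determined with kernel $K$, and let $\mathcal F$ be a $\kappa$-complete filter on $I$. There are maps $r\colon K^I\to K$ and $\rho\colon X\to X$ such that*
$$\alpha\rho=\alpha,\qquad rd=\rho|K,\qquad r(K^D)=0\ \text{ whenever } I\setminus D\in\mathcal F .$$

Proof. Let $W\subseteq X^I$ consist of the families $(x_i)$ with $\alpha(x_i)$ independent of $i$. Let $W_0\subseteq K^I$ consist of the families which vanish $\mathcal F$-almost everywhere. Then $\alpha$ induces $\alpha'\colon W/W_0\to Y$.

Consider $\phi\colon C\to W/W_0$ with $C$ $\kappa$-small, and lift the images of the generators to $W$. Each defining relation of $C$ holds in $\mathcal F$-almost all coordinates, so there is a coordinate in which all of them hold. This coordinate gives a factorization of $\alpha'\phi$ through $\alpha$.

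Consequently $\alpha'=\alpha\sigma$ for some $\sigma\colon W/W_0\to X$. Let $r$ and $\rho$ be the compositions of $\sigma$ with the canonical maps $K^I\to W/W_0$ and $X\to W/W_0$. $\square$

## 3. A long chain of modules.

We first discuss certain systems of congruences. They are a variant of the tree modules of [S2].

Let $\theta$ be an infinite regular cardinal. A *system* of length $\theta$ is a set $\mathcal B$ of points, with numbers $\varepsilon_p\in\{0,1\}$ for $p\in\mathcal B$ and ordinals $\langle p,q\rangle=\langle q,p\rangle<\theta$ for $p\ne q$, such that
$$\langle p,q'\rangle\ge\min(\langle p,q\rangle,\langle q,q'\rangle)$$
for distinct $p,q,q'$. A point $q$ of a subset is *nearest* to $p$ if it maximizes $\langle p,q\rangle$ in this subset.

Let $V$ be an abelian group with a descending chain of subgroups $V_i$, $i<\theta$. A family $a=(a_i)_{i<\theta}$ in $V$ is a *Cauchy family* if $a_j-a_i\in V_i$ for $i\le j$. A *limit* of $a$ is an element $z$ with $z-a_i\in V_i$ for all $i$. A *solution* of $\mathcal B$ for $a$ is a family $(z_p)$ in $V$ with
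$$z_p-z_q\equiv(\varepsilon_p-\varepsilon_q)\,a_i \pmod{V_i}$$
for $p\ne q$ and $i=\langle p,q\rangle$. The congruence then holds for all $i\le\langle p,q\rangle$. If $a$ has a limit $z$, then $z_p=\varepsilon_pz$ is a solution.

**Lemma 4.** *A solution on a subset $\mathcal B'$ extends to $\mathcal B'\cup\{p\}$, provided $\mathcal B'$ is empty or contains a point nearest to $p$.*

Proof. Let $q$ be nearest to $p$ and put $z_p=z_q+(\varepsilon_p-\varepsilon_q)a_{\langle p,q\rangle}$. For another point $q'\in\mathcal B'$, let $i=\langle p,q'\rangle$. Then $\langle p,q\rangle\ge i$, hence also $\langle q,q'\rangle\ge i$. Add the congruences modulo $V_i$ for $(p,q)$ and $(q,q')$. $\square$

The next lemma is a diagonal argument in the manner of Shelah's black box, see [EM].

**Lemma 5.** *For every infinite set $\Gamma$ there is a system $\mathcal B(\Gamma)$ of length $\omega$ and cardinality $2^{|\Gamma|}$ with the following property. For any map $c\colon\mathcal B(\Gamma)\to\Gamma$ there are points $p,q_0,q_1,\dots$ such that $\varepsilon_p=0$, $\varepsilon_{q_n}=1$, $\langle p,q_n\rangle\ge n$, and $c(q_n)$ is independent of $n$.*

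Proof. The points are the sequences $p=(p(n))_{n<\omega}$ of subsets of $\Gamma\times\{0,1\}$, and $\langle p,q\rangle$ is the first place where $p$ and $q$ differ. Put $\varepsilon_p=0$ if $\bigcap_np(n)$ contains an element of the form $(\gamma,1)$, and $\varepsilon_p=1$ otherwise.

Given $c$, define $p$ recursively by
$$p(n)=\{(c(q),\varepsilon_q)\mid q(i)=p(i)\text{ for all }i<n\}.$$
Then $(c(p),\varepsilon_p)$ lies in every $p(n)$, so $\varepsilon_p=1$ is impossible. Hence $\varepsilon_p=0$, and some $(\gamma,1)$ lies in every $p(n)$. This provides the points $q_n$. $\square$

From now on until the end of section 4, $\Lambda$ is not left pure semisimple.

A finitely presented module $A$ with an element $x$ defines a *finite matrix functor* $Z\mapsto\{f(x)\mid f\in\operatorname{Hom}(A,Z)\}$. These functors commute with products and direct limits, and they are closed under finite intersections. A ring is left pure semisimple if and only if every module has the descending chain condition on the corresponding subgroups, see [H].

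We can therefore fix a strictly descending chain $\psi_0\supset\psi_1\supset\cdots$ of finite matrix functors, given by pairs $(A_n,x_n)$. Strictness means that $x_n\notin\psi_{n+1}(A_n)$. Put
$$\psi_\infty=\bigcap_n\psi_n,\qquad B=\bigoplus_nA_n,\qquad a_n=x_0+\dots+x_{n-1}\in B .$$
For any $f\colon B\to Z$, the elements $f(a_n)$ form a Cauchy family $f(a)$ with respect to the subgroups $\psi_n(Z)$. We say that $f$ *converges* if $f(a)$ has a limit.

For a system $\mathcal B$ of length $\omega$, we adjoin a solution to $B$ freely. That is, we add a free generator $z_p$ for each point and a copy of $A_{\langle p,q\rangle}$ for each pair $p\neq q$, and identify the distinguished element of this copy with
$$z_p-z_q-(\varepsilon_p-\varepsilon_q)a_{\langle p,q\rangle}.$$
Denote the resulting module by $N(\mathcal B)$ and the canonical map by $u\colon B\to N(\mathcal B)$. A map $f\colon B\to Z$ factors through $u$ if and only if $\mathcal B$ has a solution for $f(a)$. The module $N(\mathcal B)$ has $|\mathcal B|+\aleph_0$ generators, and it is the direct limit of the modules $N(\mathcal B')$ with $\mathcal B'\subseteq\mathcal B$ finite.

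**Lemma 6.** *If $Z\subseteq N(\mathcal B)$ is finitely generated, then $u(a_n)\notin Z+\psi_n(N(\mathcal B))$ for some $n$.*

Proof. The module $Z$ is the image of a finitely generated submodule $Z'\subseteq N(\mathcal B')$ with $\mathcal B'$ finite. By Lemma 4 there is a map $g\colon N(\mathcal B')\to B$ which is the identity on $B$, and $g$ extends to $N(\mathcal B'')$ for every finite $\mathcal B''\supseteq\mathcal B'$. Choose $n$ with $g(Z')\subseteq A_0\oplus\dots\oplus A_{n-1}$.

If $u(a_{n+1})\in Z+\psi_{n+1}(N(\mathcal B))$, then the corresponding relation holds in some $N(\mathcal B'')$. Apply an extension of $g$ and project to $A_n$. This gives $x_n\in\psi_{n+1}(A_n)$, a contradiction. $\square$

**Lemma 7.** *There are maps $u_j\colon B\to N_j$, indexed by all ordinals, with $N_0=B$ and the following properties:*

(a) *$u_{j'}$ factors through $u_j$ for $j\le j'$.*

(b) *$u_j$ does not factor through $u_{j+1}$.*

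(c) *Every convergent map factors through every $u_j$.*

(d) *If $m$ is inaccessible and $j<m$, then $N_j$ has fewer than $m$ generators.*

Proof. We put $N_j=N(\mathcal B_j)$ for an increasing chain of systems. Start with $\mathcal B_0=\emptyset$ and take unions at limit ordinals. Let $\Gamma_j$ be the set of finite subsets of a generating set of $N_j$ of cardinality $|\mathcal B_j|+\aleph_0$. Let $\mathcal B_{j+1}$ be the disjoint union of $\mathcal B_j$ and $\mathcal B(\Gamma_j)$, with $\langle p,q\rangle=0$ for points in different parts. Then (a), (c) and (d) are clear.

If (b) fails, then $\mathcal B(\Gamma_j)$ has a solution $(z_p)$ for $u_j(a)$. Choose $c(p)\in\Gamma_j$ such that $z_p$ lies in the submodule generated by $c(p)$, and apply Lemma 5. The elements $z_{q_n}-z_p$ lie in one finitely generated submodule, and $z_{q_n}-z_p\equiv u_j(a_n)$ modulo $\psi_n(N_j)$. This contradicts Lemma 6. $\square$

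**Remark.** For left determination, large cardinals do not help. Let $v$ be the map from $B$ obtained by freely adjoining a limit of $a$, so that a map factors through $v$ exactly when it converges. Given a module $C$, take an infinite set $\Gamma\supseteq C$. The map $u\colon B\to N(\mathcal B(\Gamma))$ does not converge, by Lemma 6. But its composition with any map to $C$ converges, by Lemma 5 with $c(p)$ the image of $z_p$. So no module left determines $v$.

## 4. The proof of Theorem 1.

It remains to prove (ii) $\Rightarrow$ (iii). We need a standard fact on ideals of sets.

**Lemma 8.** *Let $\mathcal I$ be a non-empty family of subsets of $I$, closed under subsets and finite unions. Assume that every descending sequence of subsets with empty intersection has a term in $\mathcal I$. Then $\mathcal I$ is closed under countable unions. Moreover, there are disjoint sets $I_1,\dots,I_k$ with $k\ge0$ and $\omega_1$-complete ultrafilters $\mathcal U_t\ni I_t$ such that $\mathcal I$ consists of the sets which belong to no $\mathcal U_t$.*

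Proof. For any sequence of disjoint sets, the union of some tail lies in $\mathcal I$. This gives closure under countable unions. It also shows that the Boolean algebra $\mathcal P(I)/\mathcal I$ has no infinite family of disjoint non-zero elements, so it is finite. Represent its atoms by disjoint sets $I_t$, and put $\mathcal U_t=\{D\mid I_t\setminus D\in\mathcal I\}$. $\square$

If $\mathcal I$ contains the complements of the members of a filter $\mathcal F$, then every $\mathcal U_t$ extends $\mathcal F$.

**The construction.** Let $S$ be a finite, possibly empty, set of measurable cardinals $\le\delta$, and let $J_S=\prod_{m\in S}m$. A *line in direction $m$* is obtained by fixing all coordinates except the one indexed by $m$. A subset of such a line is *short* if it has cardinality less than $m$. Using any bijection, we identify $J_S$ with the ordinal $\max S$, or with $\{0\}$ if $S$ is empty.

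For $j\le j'$ fix a map $N_j\to N_{j'}$ which carries $u_j$ to $u_{j'}$. For a non-empty short set $T$ and $j\le\min T$, let
$$h_{j,T}\colon N_j\to\prod_{j'\in J_S}N_{j'}$$
have these maps as components for $j'\in T$, and zero components otherwise. Let $K_S$ be the sum of $\bigoplus_{j\in J_S}N_j$ and the images of all the $h_{j,T}$. Measurable cardinals are inaccessible, so there are at most $\delta$ short sets, and Lemma 7(d) gives $|K_S|\le\delta$.

For $T$ short or a singleton, let $u_T\colon B\to K_S$ have the components $u_j$ for $j\in T$, and zero otherwise. We will use two properties.

**(1)** If all elements of the short set $T$ are greater than $j$, then $u_T$ factors through $u_{j+1}$.

**(2)** For any $g\colon B\to K_S$ and any line in direction $m$, fewer than $m$ of the components of $g$ on this line are non-zero.

For (1), use $h_{j+1,T}$. For (2), note that $B$ is countably generated. So the support of $g$ is covered by countably many short sets and singletons, and each of these meets the line in fewer than $m$ points.

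Let $K_{n,S}$ be a copy of $K_S$ for each $n<\omega$, and put
$$K_n=\bigoplus_SK_{n,S},\qquad K=\bigoplus_{n<\omega}K_n .$$
Let $\Phi$ be the set of the maps $u_{\{j\}}\colon B\to K_{n,S}\subseteq K$, for all $n$, $S$ and $j\in J_S$. Both $K$ and $\Phi$ have cardinality at most $\delta$.

Embed $K$ into an injective module $E$. Since $E$ is algebraically compact, every map $B\to E$ converges. Convergence is witnessed by countably many elements. Hence there is a module $K\subseteq X\subseteq E$ with $|X|\le\delta$ in which all the maps in $\Phi$ converge.

**Proposition.** *If the projection $\alpha\colon X\to X/K$ is right $\kappa$-determined, then $\kappa$ is $\delta^+$-strongly compact.*

Proof. Let $\mathcal F$ be a $\kappa$-complete filter on $I$, and take $r,\rho$ from Lemma 3. Since $\rho-1$ maps $X$ into $K$, we have:

**(3)** For $f\in\Phi$, the map $rdf-f\colon B\to K$ converges.

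*Step 1: finitely many $\omega_1$-complete ultrafilters.* This step is Chase's lemma, in the form due to Dugas and Zimmermann-Huisgen [DZ] and Šaroch [S1].

Let $\pi_s\colon K\to K_s$, for $s<\omega$, be the projections. Call $D\subseteq I$ *$n$-negligible* if
$$\pi_sr(\psi_n(K)^D)\subseteq\psi_\infty(K_s)\quad\text{for all }s\ge n .$$
Let $\mathcal I$ consist of the sets which are $n$-negligible for some $n$. It is closed under subsets and finite unions, and it contains the complements of the members of $\mathcal F$.

Suppose that $D_0\supseteq D_1\supseteq\cdots$ has empty intersection and no term in $\mathcal I$. Recursively choose $n_0\le s_0<n_1\le s_1<\cdots$ and $y_l\in\psi_{n_l}(K)^{D_{n_l}}$ such that
$$\pi_{s_l}r(y_l)\notin\psi_{n_{l+1}}(K_{s_l}),\qquad \pi_sr(y_0+\dots+y_l)=0\ \text{ for }s\ge n_{l+1}.$$
The sum $y=\sum_ly_l$ is finite in each coordinate, and $\sum_{l'>l}y_{l'}\in\psi_{n_{l+1}}(K^I)$. Hence $\pi_{s_l}r(y)\ne0$ for every $l$, which is impossible in a direct sum.

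So Lemma 8 applies. It gives sets $I_1,\dots,I_k$ and ultrafilters $\mathcal U_1,\dots,\mathcal U_k$ extending $\mathcal F$. Since $\mathcal I$ is closed under countable unions, there is one $n$ such that all its members are $n$-negligible. We fix this $n$.

We claim that one of the $\mathcal U_t$ is $\delta^+$-complete; this will prove the proposition. Assume the contrary. Then the largest cardinal $m_t$ for which $\mathcal U_t$ is $m_t$-complete is measurable and at most $\delta$, and there is a map $g_t\colon I\to m_t$ with no fibre in $\mathcal U_t$. Put $S=\{m_1,\dots,m_k\}$, and identify $K_S$ with $K_{n,S}$.

*Step 2: assigning an ultrafilter to each point of $J_S$.* For $j\in J_S$, let $r_j\colon K_S^I\to N_j$ be the restriction of $r$, followed by the projections $K\to K_S\to N_j$. Let $H_j\subseteq\operatorname{Hom}(B,N_j)$ be the subgroup of maps which factor through $u_{j+1}$. By Lemma 7, it contains the convergent maps but not $u_j$.

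For $D\subseteq I$, let $f_{j,D}\colon B\to K_S^I$ have the components $u_{\{j\}}$ on $D$, and zero elsewhere. Put
$$\mu_j(D)=r_jf_{j,D}+H_j\in\operatorname{Hom}(B,N_j)/H_j .$$
The function $\mu_j$ is finitely additive, and by (3) we have $\mu_j(I)=u_j+H_j\ne0$.

If $D\in\mathcal I$, then $r_jf_{j,D}(a_{n'}-a_n)\in\psi_\infty(N_j)$ for all $n'\ge n$. So $r_jf_{j,D}$ converges, with limit $r_jf_{j,D}(a_n)$, and $\mu_j(D)=0$.

It follows that $k\ge1$ and that, for each $j$, there is an index $t(j)$ with $\mu_j(I_{t(j)})\ne0$. Then $\mu_j(D)\ne0$ for every $D\in\mathcal U_{t(j)}$ contained in $I_{t(j)}$.

*Step 3: choosing a line.* There is an index $t$ and a line in direction $m_t$ which contains $m_t$ points $j$ with $t(j)=t$.

Suppose not, and let $m=\max S$. There are fewer than $m$ lines in direction $m$, and each contains fewer than $m$ points with $m_{t(j)}=m$. So we can fix the coordinate indexed by $m$ in such a way that no remaining point has $m_{t(j)}=m$. Repeat this inside the resulting slice with the next largest element of $S$, and so on. We arrive at a point $j$ with $m_{t(j)}\notin S$, which is absurd.

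*Step 4: the contradiction.* Let $t$ be as in step 3, let $m=m_t$, and let $L$ be a set of $m$ points with $t(j)=t$ on one line in direction $m$. Choose a bijection $e\colon L\to m$, and for $j\in L$ put
$$D_j=\{i\in I_t\mid g_t(i)>e(j)\}.$$
Since $\mathcal U_t$ is $m$-complete, $D_j\in\mathcal U_t$, and therefore $\mu_j(D_j)\ne0$.

For $T\subseteq L$ and $i\in I$, the set $T(i)=\{j\in T\mid i\in D_j\}$ is short. Let $y_T\colon B\to K_S^I$ have the components $u_{T(i)}$. Then $y_T$ is additive on disjoint sets $T$, and $y_{\{j\}}=f_{j,D_j}$. By (1), we have $r_jy_T\in H_j$ whenever all elements of $T$ are greater than $j$.

Now run through $L$ in increasing order, and decide for each $j$ whether it belongs to $T$, in such a way that
$$r_j\,y_{\{j'\in T\,\mid\, j'\le j\}}\notin H_j .$$
This is possible because, modulo $H_j$, the two choices differ by $\mu_j(D_j)\neq0$. The later choices change $r_jy_T$ only by an element of $H_j$. So $r_jy_T\ne0$ for all $j\in L$. But these maps are components of a single map $B\to K_S$, and this contradicts (2). $\square$

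This completes the proof of Theorem 1. The corollary follows, since any cardinal above a $\gamma$-strongly compact one is again $\gamma$-strongly compact.

## 5. Countable kernels.

Theorem 1 concerns all morphisms of a given size at once. In the countable case the same bound is exact for each single morphism, unless finitely presented modules already determine it.

**Theorem 2.** *Let $\Lambda$ be countable, and let $\alpha$ be a morphism with countable kernel which is not right $\aleph_0$-determined. Then $\alpha$ is right $\kappa$-determined if and only if $\kappa$ is $\omega_1$-strongly compact.*

Proof. Lemmas 1 and 2 give one implication. For the other, suppose that $\alpha\colon X\to Y$ is right $\kappa$-determined, and that some $\kappa$-complete filter $\mathcal F$ on $I$ has no extension to an $\omega_1$-complete ultrafilter. We show that $\alpha$ is right $\aleph_0$-determined. Let $K$ be the kernel, and take $r,\rho$ from Lemma 3.

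We work with contravariant additive functors on the finitely presented modules, and write $hM=\operatorname{Hom}(-,M)$. The functor $h$ is fully faithful, preserves direct limits, and takes pure exact sequences to exact sequences. Let $\Sigma\subseteq hK$ be the image of $h(r)$.

Consider a sequence $M_0\to M_1\to\cdots$ of finitely presented modules. For $D\subseteq I$, let $\Sigma_n(D)$ be the group of all compositions
$$M_0\to M_n\to K^D\xrightarrow{\ r\ }K ,$$
where the first map is the given one. Put $\Sigma_\infty=\bigcap_n\Sigma_n(I)$. Let $\mathcal I$ consist of the sets $D$ with $\Sigma_n(D)\subseteq\Sigma_\infty$ for some $n$. It is closed under subsets and finite unions, and it contains the complements of the members of $\mathcal F$.

Suppose that $D_0\supseteq D_1\supseteq\cdots$ has empty intersection and no term in $\mathcal I$. Choose $n_0<n_1<\cdots$ and maps $y_l\colon M_0\to K^{D_{n_l}}$ which factor through $M_{n_l}$ and satisfy $ry_l\notin\Sigma_{n_{l+1}}(I)$. For $w\subseteq\omega$, the sum $y_w=\sum_{l\in w}y_l$ is finite in each coordinate. If $w$ and $w'$ first differ at $l$, then
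$$ry_w-ry_{w'}\equiv\pm ry_l\not\equiv0\pmod{\Sigma_{n_{l+1}}(I)}.$$
So $\operatorname{Hom}(M_0,K)$ is uncountable, which is false.

Thus Lemma 8 applies, and $k=0$ by the choice of $\mathcal F$. Hence $I\in\mathcal I$, which says that the images of the groups $\Sigma(M_n)$ in $\Sigma(M_0)$ stabilize. The same holds for each tail of the sequence, so the tower $\Sigma(M_n)$ satisfies the Mittag-Leffler condition. For $M=\varinjlim M_n$ we obtain
$$\operatorname{Ext}^1(hM,\Sigma)={\varprojlim}^{\,1}\,\Sigma(M_n)=0 .$$
Every countable module is such a direct limit. Since $\Lambda$ is countable, every module is the union of a continuous chain of pure submodules with countable factors. By Eklof's lemma [EM], $\operatorname{Ext}^1(hM,\Sigma)=0$ for all modules $M$.

Now let $\alpha'\colon X'\to Y$ be such that all its compositions with maps from finitely presented modules factor through $\alpha$. The pullback is a pure exact sequence $\eta\colon0\to K\to W\to X'\to0$. The map $\rho$ induces an endomorphism of $\eta$ which is $rd$ on $K$ and the identity on $X'$. So the class of $h\eta$ is equal to its pushout along $h(rd)$. But $h(rd)$ factors through $\Sigma$, so this class is zero. Hence $\eta$ splits, and $\alpha'$ factors through $\alpha$. $\square$

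## 6. When finitely presented modules suffice.

Cortés-Izurdiaga and Šaroch [CS] have proved that $\kappa$-pure-injective modules are pure-injective if $0^\sharp$ does not exist. For right minimal morphisms, the following theorem can be derived from their result. In general a morphism has no right minimal version, as in Example 1, and we give a direct proof.

**Theorem 3.** *Assume that $0^\sharp$ does not exist. For a morphism $\alpha\colon X\to Y$ over any ring, the following conditions are equivalent:*

(i) *$\alpha$ is right determined by some module.*

(ii) *$\alpha$ is right $\aleph_0$-determined.*

(iii) *$X=X_1\oplus X_0$, where $\alpha$ vanishes on $X_0$ and $\alpha|X_1$ has pure-injective kernel.*

We use two facts from set theory.

- By Jensen's covering theorem [D], if $0^\sharp$ does not exist, then every singular strong limit cardinal $\lambda$ satisfies $2^\lambda=\lambda^+$ and $\square_\lambda$. The latter provides closed unbounded sets $c_\gamma\subseteq\gamma$ of order type $o(\gamma)\le\lambda$, for the limit ordinals $\gamma<\lambda^+$, such that $c_\beta=c_\gamma\cap\beta$ whenever $\beta$ is a limit point of $c_\gamma$.
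- By Shelah [Sh], $2^\lambda=\lambda^+$ implies $\diamondsuit_E$ for every stationary set $E\subseteq\lambda^+$ of ordinals whose cofinality differs from $\operatorname{cf}\lambda$.

**Lemma 9.** *Assume that $0^\sharp$ does not exist. Let $a$ be a Cauchy family of length $\theta$ in $V$ without a limit. For every $\kappa$ there is a system which has no solution for $a$, although all its subsets of cardinality less than $\kappa$ have one.*

Proof. Choose a singular strong limit cardinal $\lambda>|V|+\theta^++\kappa$ with $\operatorname{cf}\lambda\ne\theta$, and sets $c_\gamma$ as above.

*The points.* There is an ordinal $\tau<\lambda$ of cofinality $\theta$, which is a limit of limit ordinals, such that $E=\{\gamma\mid o(\gamma)=\tau\}$ is stationary. Otherwise one closed unbounded set $D$ would avoid all these sets. Take a limit point $\gamma$ of $D$ of cofinality $\theta^+$, and let $\beta$ be the supremum of the first $\theta$ limit points of $c_\gamma$ which lie in $D$. Then $\beta\in D$ and $o(\beta)$ is an ordinal of the required kind, a contradiction.

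The points of our system are the limit ordinals $\gamma<\lambda^+$ with $o(\gamma)\le\tau$. For a point $\gamma$, let $\bar c_\gamma$ be the set of limit points of $c_\gamma$, including $\gamma$. It is a closed set of points. For distinct points, $\bar c_\gamma\cap\bar c_{\gamma'}$ is an initial segment of both sets. If it is non-empty, it has a largest element $\beta$, and $o(\beta)<\tau$.

Fix a non-decreasing cofinal map $\pi\colon\tau\to\theta$. Put $\langle\gamma,\gamma'\rangle=\pi(o(\beta))$, or $0$ if the intersection is empty. The inequality required of a system holds because initial segments of a given set $\bar c_\gamma$ are nested.

*There is no solution.* By $\diamondsuit_E$, there are maps $z^\gamma\colon\gamma\to V$ for $\gamma\in E$ such that every map $\lambda^+\to V$ restricts to one of them. Define $\varepsilon$ recursively: put $\varepsilon_\gamma=1$ if and only if $\gamma\in E$ and there is $v\in V$ with
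$$v-z^\gamma(\beta)\equiv-\varepsilon_\beta\,a_{\langle\gamma,\beta\rangle}\pmod{V_{\langle\gamma,\beta\rangle}}$$
for all points $\beta<\gamma$.

Suppose that $z$ is a solution. Extend it by zero to $\lambda^+$ and choose $\gamma\in E$ with $z|\gamma=z^\gamma$. If $\varepsilon_\gamma=0$, then $v=z_\gamma$ shows that $\varepsilon_\gamma=1$. So $\varepsilon_\gamma=1$. For a corresponding $v$ we have $z_\gamma-v\equiv a_i$ modulo $V_i$ for all $i=\langle\gamma,\beta\rangle$ with $\beta<\gamma$. These $i$ are cofinal in $\theta$, since $\tau$ is a limit of limit ordinals. Thus $z_\gamma-v$ is a limit of $a$, a contradiction.

*Bounded subsets have solutions.* Let $[\gamma]$ denote the set of points $\le\gamma$. We prove by induction on $\gamma<\lambda^+$: if $\gamma_0\le\gamma$ and $W$ is a finite set of points above $\gamma$, then every solution on $[\gamma_0]\cup W$ extends to $[\gamma]\cup W$. Only limit ordinals $\gamma>\gamma_0$ need attention.

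First let $\gamma$ be a point. If $\bar c_\gamma$ meets $[\gamma_0]$, the largest element of the intersection is nearest to $\gamma$ in $[\gamma_0]$. Otherwise $\langle\gamma,-\rangle$ is zero on $[\gamma_0]$. Since $W$ is finite, Lemma 4 extends the solution to $\gamma$. Now add $\gamma$ to $W$ and run through the elements of $c_\gamma$ above $\gamma_0$. To reach the next element, use the induction hypothesis. At a limit point $\beta<\gamma$ of $c_\gamma$, the solution is already defined on $W$ and on all points below $\beta$. The point $\gamma$ is nearest to $\beta$, so Lemma 4 applies again.

If $\gamma$ is not a point, then $o(\gamma)>\tau$. Let $\gamma^*<\gamma$ be the supremum of the first $\tau$ elements of $c_\gamma$. By induction we may assume that $\gamma_0\ge\gamma^*$. Then no limit point of $c_\gamma$ above $\gamma_0$ is a point of the system, and the induction hypothesis alone extends the solution along $c_\gamma$.

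Taking $\gamma_0=0$ and $W=\emptyset$, we see that every bounded set of points has a solution. This includes all sets of cardinality less than $\kappa$. $\square$

**Proof of Theorem 3.** The equivalence of (ii) and (iii) is Krause's result, and (ii) implies (i). Suppose that $\alpha$, with kernel $K$, is right $\kappa$-determined but not right $\aleph_0$-determined.

There is a map $G/\langle R\rangle\to Y$, with $G$ free, which does not factor through $\alpha$, although its compositions with all maps from finitely presented modules do. Lift $G\to Y$ to $l\colon G\to X$, and put $V=\operatorname{Hom}(G,K)$. Call $R'\subseteq R$ *solvable* if some element of $V$ agrees with $l$ on $R'$. This means that $G/\langle R'\rangle\to Y$ factors through $\alpha$. Finite subsets are solvable, and $R$ is not.

Replace $R$ by an unsolvable subset of least cardinality. Write it as the union of an increasing chain of smaller subsets $R_i$, indexed by $\theta=\operatorname{cf}|R|$. Let $V_i\subseteq V$ consist of the maps which vanish on $R_i$, and choose $a_i\in V$ agreeing with $l$ on $R_i$. Then $a$ is a Cauchy family without a limit. Let $\mathcal B$ be a system as in Lemma 9.

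For $\mathcal B'\subseteq\mathcal B$, take one copy of $G$ for each $p\in\mathcal B'$, and form their direct sum. Let $L(\mathcal B')$ be the quotient obtained by identifying the elements of $R_{\langle p,q\rangle}$ in the copies $p$ and $q$. The maps $\varepsilon_p\alpha l$ define a morphism $L(\mathcal B')\to Y$.

A factorization of this morphism through $\alpha$ is a family of maps $l_p\colon G\to X$ with $\alpha l_p=\varepsilon_p\alpha l$ and $l_p=l_q$ on $R_{\langle p,q\rangle}$. Putting $z_p=\varepsilon_pl-l_p$, we see that such factorizations correspond to the solutions of $\mathcal B'$ for $a$.

The module $L(\mathcal B)$ is the $\kappa$-directed colimit of the $L(\mathcal B')$ with $|\mathcal B'|<\kappa$. So every map from a $\kappa$-small module to $L(\mathcal B)$ factors through one of these, and its composition with $L(\mathcal B)\to Y$ factors through $\alpha$. Since $\alpha$ is right $\kappa$-determined, $L(\mathcal B)\to Y$ factors through $\alpha$. Hence $\mathcal B$ has a solution, a contradiction. $\square$

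**Remark.** Theorem 3 needs a set-theoretic hypothesis: by Example 1, it fails if there is an $\omega_1$-strongly compact cardinal. For countable rings and kernels, Theorem 2 shows that the absence of such a cardinal is enough. We have not decided whether this weaker hypothesis suffices for Theorem 3 in general.
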